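\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\GM}{\operatorname{GM}}
\newcommand{\RLM}{\operatorname{RLM}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Eval}{\operatorname{Eval}}
\newcommand{\Dom}{\operatorname{Dom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A counterexample to the evaluation criterion\\ for Krohn--Rhodes complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Margolis, Rhodes and Schilling derive the decidability of Krohn--Rhodes complexity from a criterion
stated in terms of evaluation transformation semigroups. We set out to simplify their proof and found
that the criterion, which is Theorem~3.1 of their paper, is false. We construct a semigroup of complexity~2
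to which it assigns complexity~1. We also show that deciding complexity at most~1 is equivalent to an
elementary labelling problem for aperiodic automata. We do not prove that complexity is decidable, and we
do not prove that it is undecidable.
\end{abstract}

\section{Introduction}

By the Krohn--Rhodes Theorem~\cite{KR65}, each finite semigroup $S$ divides an iterated wreath product whose
factors are finite groups and finite aperiodic semigroups. The smallest possible number of group factors is the
\emph{complexity} $Sc$ of $S$. The problem of computing it goes back to~\cite{KR68}. Since decompositions
can be enumerated, the difficulty lies in finding a computable lower bound that is always attained.

\subsection{History and known results}

Complexity is computable for completely regular semigroups~\cite{KR68} and for semigroups with at most two
non-zero $\mathcal J$-classes~\cite{Tilson}. The general problem reduces to group mapping ($\GM$) semigroups,
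where one has to compare $S$ with its right letter mapping image $\RLM(S)$. The Presentation
Lemma~\cite{AHNR} makes this comparison in terms of an automaton of smaller complexity, but it does not
bound the size of that automaton.

Henckell, Rhodes and Steinberg~\cite{HRS} recast the Presentation Lemma in the language of flows. They
obtained a computable lower bound and suggested that it might be tight. Margolis, Rhodes and Schilling
state in~\cite{MRS1} that it is tight at complexity~1, and in~\cite{MRS2} that a modified bound is tight at
every level. We know of no earlier counterexample to either statement.

Two ingredients of our construction are borrowed. The first is a cyclic group of units, which forces an
aperiodic automaton to carry whole orbits of points. It is used in the Tall Fork~\cite[Section~4.14]{RS}, and in
the construction of smallish monoids by Margolis and Rhodes~\cite{MR2}, which is the closest precursor of
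Section~\ref{sec.systems}. The second is the device of making an automaton guess its next input letter. It is
familiar from the theory of history-deterministic and explorable automata; see~\cite{HIK}.

\subsection{Preliminaries, main result, and proof outline}

The decidability statement of~\cite{MRS2}, Theorem~1.5 there, is deduced from the following assertion,
Theorem~3.1 there. The terms are recalled in Section~\ref{sec.background}.

\begin{quote}
\textbf{The evaluation criterion.} Let $S$ be a $\GM$ semigroup and $k\geqslant 1$. A flow on an automaton of
complexity less than $k$ exists exactly when no state of $\Eval_{k-1}$ is a contradiction. Hence $Sc\leqslant k$
exactly when $\RLM(S)c\leqslant k$ and no state of $\Eval_{k-1}$ is a contradiction.
\end{quote}

Both sentences fail for $k=1$.

\begin{thm}\label{main}
There is a finite $\GM$ monoid $S$ with the following properties.
\begin{enumerate}
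\item No state of $\Eval_0$ is a contradiction, over either the set-partition lattice or the Rhodes lattice.
\item $S$ has no flow on an aperiodic automaton.
\item $\RLM(S)c=1$ and $Sc=2$.
\end{enumerate}
\end{thm}

In particular, the lower bound of~\cite{HRS} is not tight. The case $k=1$ of the criterion is quoted
from~\cite{MRS1} as~\cite[Theorem~3.2]{MRS2}. It starts the induction in~\cite{MRS2}, and it is used again in the
inductive step, \cite[Lemma~3.6]{MRS2}. So that argument does not establish decidability, and no
simplification of it can.

We have not found a replacement proof: \emph{the decidability statement itself is neither proved nor refuted
here, for any $k\geqslant1$.} What we can prove in that direction is an exact reformulation of the case $k=1$.

\begin{thm}\label{equiv}
The following problems are Turing equivalent.
\begin{enumerate}
\item Given a finite semigroup $S$, decide whether $Sc\leqslant 1$.
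\item Given a system in the sense of Definition~\ref{def.system}, decide whether it has an aperiodic solution.
\end{enumerate}
\end{thm}

A system is a finite list of equivalences between conjunctions of bits, to be satisfied along the edges of an
automaton. In Section~\ref{sec.systems} we turn any system into a $\GM$ monoid and prove Theorem~\ref{equiv}.
In Section~\ref{sec.example} we write down a system on fourteen bits. It has no aperiodic solution, yet each
operator from which $\Eval_0$ is built can be satisfied in it. This gives Theorem~\ref{main}. The only outside
results used are Theorems~\ref{classical} and~\ref{PL}. No result of~\cite{MRS1,MRS2} is used.

\section{Background}\label{sec.background}

Semigroups and automata are finite, and maps act on the right.

\subsection{Group mapping semigroups and their lattices}

A semigroup $S$ is $\GM$ if it acts faithfully on both sides of a regular ($0$-)minimal ideal that contains a
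non-trivial group. Fix a non-zero $\mathcal R$-class $R=G\times B$ of this ideal, with $G$ its maximal subgroup.
Then $S$ acts faithfully and transitively on $R$ by partial maps that commute with the left action of $G$. The
semigroup of partial maps induced on $B$ is $\RLM(S)$. The following facts are in~\cite[Chapter~4]{RS}.

\begin{thm}\label{classical}\mbox{}
\begin{enumerate}
\item A surjective morphism that is injective on subgroups preserves complexity.
\item An inverse semigroup has complexity at most $1$.
\item If $S$ is $\GM$, then $|\RLM(S)|<|S|$ and $\RLM(S)c\leqslant Sc\leqslant 1+\RLM(S)c$.
\item A semigroup that is not aperiodic has a $\GM$ quotient of the same complexity.
\end{enumerate}
\end{thm}

The \emph{set-partition lattice} $\SP(R)$ consists of the pairs $(Y,\Pi)$, where $Y\subseteq R$ and $\Pi$ is an
equivalence relation on $Y$. It is ordered by inclusion in both coordinates. A pair is a \emph{cross-section} if no
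class contains two different points of one $G$-orbit, and a \emph{contradiction} otherwise. Anything below a
cross-section is a cross-section. The \emph{Rhodes lattice} consists of the $G$-invariant cross-sections and a
new top element, its only contradiction. We write $L$ for either lattice.

\subsection{Flows and the Presentation Lemma}

For $z\in S$, the \emph{free flow} $f_z$ is the relation that holds between $(Y,\Pi)$ and $(Z,\Theta)$ when
$Yz\subseteq Z$ and
\begin{equation}\label{eq.free}
 r\mathrel{\Pi}r' \iff rz\mathrel{\Theta}r'z \qquad\text{for all } r,r'\in Y\cap\Dom(z).
\end{equation}
In the Rhodes lattice there are also pairs involving the top element; they play no role below.
Clearly $f_zf_{z'}\subseteq f_{zz'}$.

Let $X$ generate $S$ and let $Q$ be a complete deterministic automaton over $X$. A \emph{flow} on $Q$ assigns
a cross-section $qF=(Y_q,\Pi_q)$ to each state, so that $(qF,(qz)F)\in f_z$ for all $q\in Q$ and $z\in X$, and so that
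the sets $Y_q$ cover $R$. It is \emph{aperiodic} if the transition semigroup of $Q$ is aperiodic. These are the
complete flows of~\cite{HRS,MRS2}, with the sink state included. A flow to the Rhodes lattice is a special case.
The existence of an aperiodic flow does not depend on $X$, since each new generator can be made to act as a
word in the old ones.

\begin{thm}[Presentation Lemma {\cite{AHNR}, \cite[Section~3]{HRS}}]\label{PL}
Let $S$ be $\GM$ with $\RLM(S)c=1$. Then $Sc=1$ if and only if $S$ has an aperiodic flow.
\end{thm}

\subsection{The flow monoid and the evaluation transformation semigroup}\label{sec.eval}

Write $\Delta$ for the identity relation on a set. For a relation $f$ on $L$, let $f^\omega$ be its idempotent power
and put
\[
 \overleftarrow f=\{(l,l)\mid (l,l')\in f\text{ for some }l'\},\qquad f^{\omega+*}=f^\omega(f\cap\Delta).
\]
These are the \emph{back-flow} and the \emph{loop} of $f$. The \emph{flow monoid} $M_0(L)$ is the least set of
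relations that contains $\Delta$ and the $f_z$ for $z\in X$, and is closed under products, back-flows and loops.
See~\cite[Section~4]{HRS} or~\cite[Appendix~D.2]{MRlist}. At level $0$ it coincides with the modified monoid
$F_0(L)$ of~\cite{MRS2}.

Each $f\in M_0(L)$ is a meet-closed subset of $L\times L$. So for $l\in L$ there is a least pair in $f$ whose first
coordinate is at least $l$. Its second coordinate is the \emph{forward flow} $l\overrightarrow f$. A \emph{point} of $L$
is a single element of $R$ or, in the Rhodes lattice, a single $G$-orbit divided into singletons.

Let $\mathcal E(L)$ be the least subset of $L$ that contains the points and is closed under passing to smaller
elements and under $\overrightarrow f$ for all $f\in M_0(L)$. The states of $\Eval_0(L)$ are obtained from points by
forward flows along $VM_0(L)V$, where the vacuum $V$ is an element of $M_0(L)$; see~\cite[Section~2.4]{MRS2}.
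Thus \emph{every state of $\Eval_0(L)$ lies in $\mathcal E(L)$}. We need nothing else about $\Eval_0$.

\section{Flows and systems of equivalences}\label{sec.systems}

\begin{definition}\label{def.system}
A \emph{system} consists of a finite set $P$ of \emph{bits}, two non-empty subsets $P^+,P^-$ of $P$, a finite alphabet
$A$, and for each $a\in A$ a finite list of pairs $(U,U')$ of non-empty subsets of $P$. For $x,y\subseteq P$ write
$x\xrightarrow{a}y$ if
\[
 U\subseteq x\iff U'\subseteq y\qquad\text{for every pair $(U,U')$ in the list of $a$.}
\]
Call $x$ \emph{initial} if $P^+\subseteq x$ and $P^-\not\subseteq x$.

A \emph{solution} is a complete deterministic automaton over $A$ with a label $x(q)\subseteq P$ at each state, such
that $x(q)\xrightarrow{a}x(qa)$ for all $q$ and $a$, and some label is initial. It is \emph{aperiodic} if the automaton is.
\end{definition}

\subsection{The monoid of a system}

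Fix a system $\Sigma$. Let $B$ be the direct sum of cyclic groups of distinct odd prime orders, with generators
$u$, $w$ and $v_p$ for $p\in P$. Choose the order of $w$ larger than the length of every list. Let $G=\{0,\gamma\}$ have
order $2$. Then $R=G\oplus B$ is a cyclic group. For $U\subseteq P$ put $v_U=\sum_{p\in U}v_p$. Since the orders are
coprime, a subgroup of $R$ contains $v_U$ if and only if it contains $v_p$ for every $p\in U$.

Let $t$ be the translation of $R$ by its generator $\gamma+u+w+v_P$. Define further partial maps of $R$ by the values
below and the rule $(r+\gamma)z=rz+\gamma$. They are undefined elsewhere.
\begin{align*}
 e&\colon\quad 0\mapsto 0;\\
 m&\colon\quad 0\mapsto 0,\quad u\mapsto 0;\\
 s&\colon\quad 0\mapsto 0,\quad u\mapsto v_{P^+},\quad w\mapsto w,\quad 2w\mapsto w+v_{P^-}+\gamma;\\
 a&\colon\quad jw\mapsto jw,\quad jw+v_{U_j}\mapsto jw+v_{U'_j}\qquad(j=1,2,\dots).
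\end{align*}
In the last line $a\in A$, and $(U_j,U'_j)$ is the $j$-th pair in the list of $a$. We may assume that no list is
empty: otherwise add a new bit $p$, and add the pair $(\{p\},\{p\})$ to every list. Let $S(\Sigma)$ be the monoid
generated by $t,e,m,s$ and the maps $a\in A$.

\begin{lem}\label{lem.GM}
The monoid $S=S(\Sigma)$ is $\GM$, its action on $R=G\times B$ is its action on an $\mathcal R$-class of the
$0$-minimal ideal, and $\RLM(S)c=1$.
\end{lem}

\begin{proof}
All elements of $S$ commute with translation by $\gamma$, and the powers of $t$ are all the translations. So the
elements whose image is contained in one $G$-orbit form an ideal $I$. It contains $e$ and the empty map $ete$.
If $z\in I$ is not empty, then $z=zt^iet^{-i}$ and $e=et^jzt^k$ for suitable $i,j,k$. Hence $I$ is a regular
$0$-minimal ideal.

The $\mathcal R$-class of $e$ consists of the non-empty maps in $eS$, which are the maps $et^i$. Evaluation at $0$
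identifies it with $R$, compatibly with the action of $S$. The maximal subgroup at $e$ is $\{e,et^{|B|}\}\cong G$, and
it acts on the left of $R$ by translation. In particular, $S$ acts faithfully on the right of $I$.

Now let $z\ne z'$. After exchanging them if necessary, there is $r$ such that $rz$ is defined, while $rz'$ is
undefined or different from $rz$. Choose $i$ with $rzt^i=0$. Then $zt^ie$ sends $r$ to $0$ and $z't^ie$ does not. So $S$
acts faithfully on the left of $I$, and $S$ is $\GM$.

Every generator except $m$ induces a partial injection of $B$, and $m$ induces a map of rank one. The maps of rank
at most one form an aperiodic ideal of $\RLM(S)$. The Rees quotient by this ideal therefore divides the symmetric
inverse monoid on $B$, and the quotient morphism is injective on subgroups. By Theorem~\ref{classical},
$\RLM(S)c\leqslant 1$. Equality holds because $t$ induces a non-trivial permutation of $B$.
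\end{proof}

For $x\subseteq P$, let $K_x$ be the subgroup generated by $u$ and the $v_p$ with $p\in x$. Let $\lambda(x)$ be the
whole set $R$, partitioned into the cosets of $K_x$. As $\gamma\notin K_x$, this is a $G$-invariant cross-section. So
it belongs to both lattices.

\begin{lem}\label{lem.stable}
The pair $(\lambda(x),\lambda(y))$ belongs to
\begin{enumerate}
\item $f_t$, if $x=y$;
\item $f_e$ and $f_m$, for all $x$ and $y$;
\item $f_s$, if $y$ is initial;
\item $f_a$, if $a\in A$ and $x\xrightarrow{a}y$.
\end{enumerate}
\end{lem}

\begin{proof}
We check \eqref{eq.free}. Points that are congruent modulo $K_x$ or $K_y$ have the same $\gamma$-coordinate and the
same $w$-coordinate.

Part (1) is clear. For (2), two points of the domain are congruent if and only if they have the same
$\gamma$-coordinate, and this holds if and only if their images are congruent.

For (3), the only distinct congruent points of $\Dom(s)$ are $g$ and $g+u$, for $g\in G$. Their images are congruent
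because $P^+\subseteq y$. The only other distinct image points that agree in both coordinates are $g+w$ and
$g+w+v_{P^-}$. These are not congruent because $P^-\not\subseteq y$. Since $s$ is injective, \eqref{eq.free} follows.

For (4), the map $a$ preserves both coordinates. Two distinct points of its domain that agree in them differ by
$\pm v_{U_j}$ for some $j$, and their images differ by $\pm v_{U'_j}$. Now $v_{U_j}\in K_x$ means $U_j\subseteq x$,
and $v_{U'_j}\in K_y$ means $U'_j\subseteq y$.
\end{proof}

\begin{prop}\label{prop.encode}
$S(\Sigma)$ has an aperiodic flow if and only if $\Sigma$ has an aperiodic solution.
\end{prop}

\begin{proof}
Take an aperiodic solution and a state $q_0$ with an initial label. Let $t$ act as the identity, and let $e,m,s$ act as
the constant map to $q_0$. The automaton remains aperiodic, and $q\mapsto\lambda(x(q))$ is a flow by
Lemma~\ref{lem.stable}.

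Conversely, let $q\mapsto(Y_q,\Pi_q)$ be a flow on an aperiodic automaton $Q$. Choose $\nu$ such that
$qt^{\nu+1}=qt^\nu$ for all $q$, and put
\[
 Q'=\{q\in Q\mid qt=q,\ Y_q\neq\emptyset\}.
\]
This set is not empty, since it contains $qt^\nu$ whenever $Y_q\ne\emptyset$.

Let $q\in Q'$. The flow condition for $t$ shows that $Y_q=R$ and that $\Pi_q$ is invariant under translations.
So $\Pi_q$ is the partition into cosets of a subgroup $N_q$. The cross-section condition gives $\gamma\notin N_q$.
Since $|B|$ is odd, $N_q\subseteq B$.

For a generator $z$ put $q\cdot z=qzt^\nu$. This state lies in $Q'$, because $z$ is not the empty map. Translations
preserve differences, so \eqref{eq.free} gives
\begin{equation}\label{eq.diff}
 r-r'\in N_q\iff rz-r'z\in N_{q\cdot z}\qquad(r,r'\in\Dom(z)).
\end{equation}
Put $x(q)=\{p\in P\mid v_p\in N_q\}$. Then $U\subseteq x(q)$ if and only if $v_U\in N_q$. We apply \eqref{eq.diff} four
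times.
\begin{itemize}
\item Taking $z=a$, $r=jw+v_{U_j}$ and $r'=jw$, for each $j$, gives $x(q)\xrightarrow{a}x(q\cdot a)$.
\item Taking $z=m$, $r=u$ and $r'=0$ gives $u\in N_q$.
\item Taking $z=s$, $r=u$ and $r'=0$ now gives $P^+\subseteq x(q\cdot s)$.
\item Take $z=s$, $r=2w+\gamma$ and $r'=w$. Here $r-r'\notin B$ and $rs-r's=v_{P^-}$. So
$P^-\not\subseteq x(q\cdot s)$.
\end{itemize}
Thus $Q'$, with the transitions $q\mapsto q\cdot a$, is a solution. Each of its transformations is the restriction of a
transformation of $Q$, so it is aperiodic.
\end{proof}

\subsection{Proof of the equivalence}

This subsection is not needed for the counterexample.

\begin{proof}[Proof of Theorem~\ref{equiv}]
By Lemma~\ref{lem.GM}, Theorem~\ref{PL} and Proposition~\ref{prop.encode}, a system $\Sigma$ has an aperiodic solution
if and only if $S(\Sigma)c\leqslant 1$. This reduces the second problem to the first.

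In the other direction, Theorems~\ref{classical} and~\ref{PL} and induction on the order reduce the first problem to
deciding whether a $\GM$ semigroup $S=\langle X\rangle$ has an aperiodic flow. We express this as a system.

First note that a system can impose any finite set of rules ``$U$ implies $p$'', with $U\neq\emptyset$, on all labels.
Add a letter $\iota$, and list for it the pairs $(\{p\},\{p\})$ for all bits and the pairs $(U,U\cup\{p\})$ for all rules.
Then $x\xrightarrow{\iota}y$ says that $x=y$ and that $x$ obeys the rules. If all labels obey them, $\iota$ may act as
the identity.

Take a bit $\bot$, and bits $[r,r']$ and $[r,r']_z$ for $r,r'\in R$ and $z\in X$. For the letter $z$ list the pair
$(\{\bot\},\{\bot\})$ and all pairs $(\{[r,r']_z\},\{[r,r']\})$. Thus the bits with subscript $z$ at a state $q$ record the
bits without subscript at $qz$. Impose the following rules.
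\begin{itemize}
\item The relation $[\,\cdot\,,\cdot\,]$ is symmetric and transitive. It is then an equivalence relation on the set of
$r$ for which $[r,r]$ holds.
\item For $r,r'\in\Dom(z)$, the bit $[r,r']$ implies $[rz,r'z]_z$, and the bits $[r,r]$, $[r',r']$, $[rz,r'z]_z$ together
imply $[r,r']$.
\item For distinct $r,r'$ in one $G$-orbit, $[r,r']$ implies $\bot$.
\end{itemize}
Fix $r_0\in R$, and put $P^+=\{[r_0,r_0]\}$ and $P^-=\{\bot\}$.

An aperiodic flow gives an aperiodic solution in which $\bot$ never occurs. Conversely, restrict an aperiodic solution
to the states reachable from one with an initial label. The bit $\bot$ occurs at none of them, so the labels describe
cross-sections that satisfy the free flow conditions. Their sets cover $R$ because $S$ is transitive on $R$.
\end{proof}

\section{The counterexample}\label{sec.example}

Consider seven bits:
\[
 D=\{d_0,d_1,d_2\},\qquad H=\{h_0,h_1,h_2\},\qquad T=\{d\}\cup D\cup H.
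\]
The alphabet is $\{a_0,a_1,a_2,\#\}$. For $x,y\subseteq T$, let $x\xrightarrow{a_i}y$ mean that
\begin{align}
 \{d,d_i\}\subseteq x&\iff d\in y,\tag{R1}\\
 h_i\in x&\iff D\subseteq y,\tag{R2}\\
 x=T&\iff H\subseteq y,\tag{R3}\\
 x=T&\iff y=T,\tag{R4}
\end{align}
and let $x\xrightarrow{\#}y$ mean that
\begin{equation}
 d\in x\iff y=T.\tag{R5}
\end{equation}

The system $\Sigma$ uses two disjoint copies of $T$, so a label is a pair $(x_1,x_2)$ of subsets of $T$. The letters
$a_i$ treat the copies separately, and $\#$ exchanges them:
\begin{align*}
 (x_1,x_2)\xrightarrow{a_i}(y_1,y_2)&\quad\text{if}\quad x_1\xrightarrow{a_i}y_1\text{ and }x_2\xrightarrow{a_i}y_2,\\
 (x_1,x_2)\xrightarrow{\#}(y_1,y_2)&\quad\text{if}\quad x_1\xrightarrow{\#}y_2\text{ and }x_2\xrightarrow{\#}y_1.
\end{align*}
We take $P^+$ to be the first copy and $P^-$ the second. So a label is initial when $x_1=T$ and $x_2\ne T$. These
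conditions have the form required by Definition~\ref{def.system}.

The idea is as follows. The position of the copy equal to $T$ records the parity of the number of letters $\#$. To
forget this parity, the other copy must also become $T$. For that it must keep the bit $d$ from one $\#$ to the next.
The bits $d_i$ and $h_i$ act as guesses that the next letter is $a_i$. A deterministic automaton cannot guess well
enough against every input. Along one fixed expression in products and loops, suitable guesses always exist.

\subsection{There is no aperiodic solution}

\begin{prop}\label{prop.nosol}
The system $\Sigma$ has no aperiodic solution.
\end{prop}

\begin{proof}
Take any solution $Q$, with labels $(x_1(q),x_2(q))$. Consider the graph formed by the edges labelled $a_0,a_1,a_2$.
Let $C$ be a strongly connected component of this graph that no edge leaves, and let $j\in\{1,2\}$.

Suppose that $d\in x_j(q)$ for one $q\in C$. By (R1), the bit $d$ passes from a state to its predecessors. So it is
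present throughout $C$. All three successors of a state of $C$ lie in $C$. Hence (R1) gives $D\subseteq x_j(q)$ for all
$q\in C$. Then (R2) gives $H\subseteq x_j(q)$ for all $q\in C$, and (R3) gives $x_j(q)=T$ for all $q\in C$.
Therefore, on such a component, $d\in x_j(q)$ if and only if $x_j(q)=T$.

There is a word $\xi$ over $\{a_0,a_1,a_2\}$ that sends every state into such a component. To build it, treat the
states one after another. For every $q\in Q$, rule (R4), the previous paragraph and rule (R5) give in turn
\[
 x_j(q)=T\iff x_j(q\xi)=T\iff d\in x_j(q\xi)\iff x_{3-j}(q\xi\#)=T.
\]
If $q$ has an initial label, it follows that $x_1(q(\xi\#)^i)=T$ exactly for even $i$. So
$q(\xi\#)^i\neq q(\xi\#)^{i+1}$ for all $i$, and $Q$ is not aperiodic.
\end{proof}

\subsection{The evaluation transformation semigroup has no contradiction}

Let $S=S(\Sigma)$. Fix $n\geqslant 3$ such that $f^n$ is idempotent for every relation $f$ on $L$. For a relation $\rho$
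on any set, put
\[
 \rho^\sharp=\rho^n(\rho\cap\Delta).
\]
A relation is \emph{total} if every element is related to at least one element.

We begin with one copy of $T$. Call $x\subseteq T$ \emph{low} if $H\not\subseteq x$. Let $\Lambda_0$ consist of $T$ and
the low sets. Let $\alpha_i$ and $\beta_0$ be the relations $\xrightarrow{a_i}$ and $\xrightarrow{\#}$ on $\Lambda_0$.
Between two low sets, (R3) and (R4) hold automatically. Let $\mathcal N_0$ be the closure of
$\{\alpha_0,\alpha_1,\alpha_2\}$ under products and $\sharp$.

\begin{lem}\label{lem.one}
Let $\rho\in\mathcal N_0\cup\{\Delta\}$. Then:
\begin{enumerate}
\item $(T,T)\in\rho$;
\item $\rho$ relates every low set to some low set;
\item $\rho$ relates some low set to a low set containing $d$.
\end{enumerate}
\end{lem}

\begin{proof}
All three statements are clear for $\Delta$. Part (1) holds for each $\alpha_i$ and is preserved by both operations.

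\smallskip
(2) Define $W_0\subseteq W_1\subseteq W_2\subseteq W_3$ as follows. The families $W_0$, $W_1$ and $W_2$ consist of all
subsets of $\emptyset$, $\{d\}$ and $\{d\}\cup D$ respectively, and $W_3$ consists of all low sets. We claim that each
$\rho\in\mathcal N_0$ relates every member of $W_j$ to a member of $W_{j-1}$, for $j=1,2,3$. In particular,
$(\emptyset,\emptyset)\in\rho$.

For $\alpha_i$ and a low set $x$, let $y$ contain $d$ if $\{d,d_i\}\subseteq x$, contain $D$ if $h_i\in x$, and contain
nothing else. Then $x\xrightarrow{a_i}y$, and $x\in W_j$ implies $y\in W_{j-1}$. The claim is preserved by products. If it
holds for $\rho$, then $\rho^n$ relates every low set to $\emptyset$, because $n\geqslant3$. So does $\rho^\sharp$, because
$(\emptyset,\emptyset)\in\rho$.

\smallskip
(3) Call a low set \emph{$i$-ready} if it contains $d$ and $d_i$. For $k,l\in\{0,1,2\}$ put
\[
 \langle k,l\rangle=\{d\}\cup D\cup\{h_k,h_l\}.
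\]
This set is low, and it is $i$-ready for every $i$. Rules (R1) and (R2) give two facts.
\begin{itemize}
\item[(a)] If $x$ is $j$-ready and $h_j\in x$, then $x\xrightarrow{a_j}\langle k,l\rangle$ for all $k,l$.
\item[(b)] If $x$ is $i$-ready, then for every $j$ there is a $j$-ready set $y$ with $h_j\in y$ and
$x\xrightarrow{a_i}y$. Take $y=\langle j,j\rangle$ if $h_i\in x$, and $y=\{d,d_j,h_j\}$ otherwise.
\end{itemize}
Say that a relation \emph{has type $(i,k)$} if it relates every $i$-ready set to $\langle k,l\rangle$ for every $l$.
We show that each member of $\mathcal N_0$ is one of the $\alpha_i$ or has a type. Let $\rho$ have type $(i,k)$, and let
$\rho'$ have type $(i',k')$.
\begin{itemize}
\item $\alpha_i\alpha_j$ has type $(i,j)$, by (b) and then (a).
\item $\alpha_j\rho$ has type $(j,k)$, by (b).
\item $\rho\alpha_j$ has type $(i,j)$: go to $\langle k,j\rangle$ by $\rho$, and then apply (a).
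\item $\rho\rho'$ has type $(i,k')$, since $\langle k,k\rangle$ is $i'$-ready.
\item $\rho^\sharp$ has type $(i,k)$. Indeed, $\rho^n$ has this type, and $\rho$ relates each $\langle k,l\rangle$ to itself
because that set is $i$-ready.
\item $\alpha_i^\sharp$ has type $(i,i)$. Indeed, $\alpha_i^n$ has this type by the first and third items, and
$\langle i,l\rangle\xrightarrow{a_i}\langle i,l\rangle$ by (a).
\end{itemize}
This covers all cases. A relation of type $(i,k)$ relates $\langle k,k\rangle$ to itself, and $\alpha_i$ relates
$\langle i,i\rangle$ to itself. This proves (3).
\end{proof}

Now pass to two copies, and put $\Lambda=\Lambda_0\times\Lambda_0$. A relation on $\Lambda$ is \emph{plain} if it has the
form $\rho\times\rho$ with $\rho\in\mathcal N_0\cup\{\Delta\}$. Since products and $\sharp$ are computed coordinatewise,
plain relations are closed under both. Let $\beta$ be the relation $\xrightarrow{\#}$ on $\Lambda$. Let $\kappa$ relate
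every element of $\Lambda$ to the initial label $(T,\emptyset)$. Let $\mathcal N$ be the closure under products and
$\sharp$ of the plain relations, $\beta$ and $\kappa$.

\begin{lem}\label{lem.two}
Every relation in $\mathcal N$ is total on $\Lambda$.
\end{lem}

\begin{proof}
Call a relation a \emph{reset} if there is one element to which it relates all of $\Lambda$. Call it a \emph{chain} if it
is a product of plain relations and copies of $\beta$. Resets are total. So are chains, by Lemma~\ref{lem.one}(1),(2)
and (R5). It suffices to show that every member of $\mathcal N$ is a reset or a chain. This is true of the generators.

A product of chains is a chain. A product of total relations, one of which is a reset, is a reset. If $\sigma$ relates
everything to $y$, then $(y,y)\in\sigma$, so $\sigma^\sharp$ is a reset. If $\sigma$ is plain, so is $\sigma^\sharp$.

It remains to treat $\sigma^\sharp$ when $\sigma$ is a chain with at least one factor $\beta$. Then $\sigma^n$ has at least
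two such factors. Taking two consecutive ones, we can write
\[
 \sigma^n=\sigma_1\,\beta\,(\rho\times\rho)\,\beta\,\sigma_2
\]
with $\sigma_1,\sigma_2$ chains and $\rho\in\mathcal N_0\cup\{\Delta\}$.

We claim that $\beta_0\rho\beta_0$ relates every $x\in\Lambda_0$ to $T$. If $d\in x$, use the path $x,T,T,T$. If
$d\notin x$, then (R5) allows $x\xrightarrow{\#}x'$ for every low set $x'$. By Lemma~\ref{lem.one}(3) we can choose $x'$ so
that $\rho$ relates it to a set $y'$ containing $d$. Then $y'\xrightarrow{\#}T$, which proves the claim.

Hence $\beta(\rho\times\rho)\beta$ relates all of $\Lambda$ to the label $(T,T)$. Every chain is total and relates this
label to itself. So $\sigma^n$ relates all of $\Lambda$ to $(T,T)$, and so does $\sigma^\sharp$.
\end{proof}

\begin{prop}\label{prop.nocontra}
For either lattice $L$ and any generating set of $S$, every element of $\mathcal E(L)$ lies below $\lambda(x)$ for some
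$x\in\Lambda$. In particular, $\mathcal E(L)$ contains no contradiction.
\end{prop}

\begin{proof}
Say that $\rho\in\mathcal N$ \emph{supports} a relation $f$ on $L$ if
\[
 (x,y)\in\rho\quad\Longrightarrow\quad(\lambda(x),\lambda(y))\in f.
\]
We show that every $f\in M_0(L)$ is supported by a member of $\mathcal N$.

The identity is supported by $\Delta$. By Lemma~\ref{lem.stable}:
\begin{itemize}
\item $f_t$ is supported by $\Delta$;
\item $f_e$, $f_m$ and $f_s$ are supported by $\kappa$;
\item $f_{a_i}$ is supported by $\alpha_i\times\alpha_i$, and $f_\#$ by $\beta$.
\end{itemize}
If $\rho$ supports $f$ and $\rho'$ supports $f'$, then $\rho\rho'$ supports $ff'$. Since $f_zf_{z'}\subseteq f_{zz'}$, it
follows that $f_z$ is supported for every $z\in S$. Finally, suppose that $\rho$ supports $f$. Then $\rho^\sharp$ supports
$f^{\omega+*}=f^n(f\cap\Delta)$. Also $\Delta$ supports $\overleftarrow f$, because $\rho$ is total by
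Lemma~\ref{lem.two}.

Every point lies below every $\lambda(x)$. Suppose that $l\leqslant\lambda(x)$ with $x\in\Lambda$, and let
$f\in M_0(L)$ be supported by $\rho$. Choose $y$ with $(x,y)\in\rho$. Then $(\lambda(x),\lambda(y))$ is a pair in $f$ whose
first coordinate is at least $l$. So $l\overrightarrow f\leqslant\lambda(y)$. Thus the elements that lie below some
$\lambda(x)$ with $x\in\Lambda$ have all the closure properties defining $\mathcal E(L)$. They are cross-sections, since each
$\lambda(x)$ is one.
\end{proof}

\begin{remark}
In~\cite[Section~2.4]{MRS2} the loop is also described directly on states. For an order-preserving map $F$, one passes
from $l$ to the least fixed point of $F$ above $lF^\omega$. This reading gives the same bound.

Indeed, suppose that $\lambda(x)F\leqslant\lambda(y)$ for all $(x,y)\in\rho$. Let $(x,y)\in\rho^\sharp$ and
$l\leqslant\lambda(x)$. Then $lF^n\leqslant\lambda(y)$ and $\lambda(y)F\leqslant\lambda(y)$. So the join $l_0$ of the $F$-cycle
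through $lF^n$ satisfies $l_0\leqslant l_0F\leqslant\lambda(y)$. Iterating $F$ from $l_0$ reaches a fixed point between
$lF^n$ and $\lambda(y)$.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S=S(\Sigma)$ for the system $\Sigma$ of this section. By Lemma~\ref{lem.GM}, it is a $\GM$ monoid with
$\RLM(S)c=1$. Every state of $\Eval_0(L)$ lies in $\mathcal E(L)$, so Proposition~\ref{prop.nocontra} gives (1).
Propositions~\ref{prop.encode} and~\ref{prop.nosol} give (2). The Presentation Lemma now shows that $Sc\ne1$, and
Theorem~\ref{classical}(3) gives $Sc=2$. This is (3).
\end{proof}

To summarize, the evaluation criterion assigns complexity $1$ to a monoid of complexity $2$. By Theorem~\ref{equiv}, any
proof that complexity is decidable must supply an algorithm for the aperiodic solvability of arbitrary systems. We do
not have such an algorithm.

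\end{document}
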